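\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]

\title{Colorful Helly via minimal piercing sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pohoata, Yang and Zhang proved that the colorful Helly number of a set system exceeds the size of its largest comatching with intersection by at most one. We give a direct, one-paragraph proof. If the colorful Helly property fails for $N$ colors, take a smallest set of points piercing all the colorful intersections. Every point of this set is then the common point of a comatching of size $N$.
\end{abstract}

\maketitle

\section{Introduction}

Helly's theorem, discovered in 1913, says that finitely many convex sets in $\R^d$ share a point as soon as any $d+1$ or fewer of them do. Lov\'asz found a colorful extension, published by B\'ar\'any \cite{Ba82}: given $d+1$ finite families of convex sets in $\R^d$, none of which has a common point, one can select a set from each family so that the selected sets have no common point either. The surveys \cite{ALS} and \cite{BK} describe the many descendants of these two results.

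The colorful statement makes sense for any family $\sF$ of subsets of a nonempty set $X$. A \emph{transversal} of $\sF_1,\ldots,\sF_N\subset\sF$ is a tuple $(F_1,\ldots,F_N)$ with $F_i\in\sF_i$ for all $i$. We call finite nonempty families $\sF_1,\ldots,\sF_N\subset\sF$ an \emph{obstruction with $N$ colors} if no $\sF_i$ has a common point, but every transversal has one. The \emph{colorful Helly number} $\eta(X,\sF)$ is the least $N\geq1$ for which there is no such obstruction, or $\infty$ if obstructions exist for all $N$.

A \emph{comatching} of size $N$ consists of sets $F_1,\ldots,F_N\in\sF$ and points $x_1,\ldots,x_N\in X$ such that
\[
x_i\in F_j\quad\Longleftrightarrow\quad i\neq j.
\]
It is thus an induced matching in the bipartite graph of non-incidences between points and sets. If $F_1,\ldots,F_N$ also have a common point, we speak of a \emph{comatching with intersection}. Let $\tau(X,\sF)$ and $\tau'(X,\sF)$ be the suprema of the sizes of comatchings and of comatchings with intersection, respectively. Comatchings underlie the Helly theorems of Deza and Frankl \cite{DF} for hypersurfaces and of Alon, Jin and Sudakov \cite{AJS} for Hamming balls. Pohoata, Yang and Zhang \cite{PYZ} introduced the terminology and obtained colorful versions of both results from the following theorem.

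\begin{theorem}[Pohoata--Yang--Zhang]\label{main}
Every set system $(X,\sF)$ satisfies
\[
\eta(X,\sF)\leq 1+\tau'(X,\sF)\leq 1+\tau(X,\sF).
\]
Moreover, if $\tau'(X,\sF)=\tau(X,\sF)-1<\infty$, then $\eta(X,\sF)=\tau(X,\sF)$.
\end{theorem}

Cho, Holmsen, Jung and Liu \cite{CHJL} have since identified $\tau'$ with the breadth of a set system, and used this to sharpen a strong form of the colorful Helly theorem.

The proof in \cite{PYZ} is a descent in three steps. First, an argument by contradiction shows that every intersecting transversal of $1+\tau'$ families has a redundant member. Next, that member is replaced, and the intersection is shown to shrink strictly. Finally, this is applied to a transversal whose intersection is minimal among the nonempty ones.

In this note we minimize a set of \emph{points} instead. Within that set, one transversal has just a single common point, and the comatching can then be read off directly. There is no redundant member to find, and no inclusion between the intersections of two transversals to check. The original proof is already short, so the saving is one of a few lines. The shorter argument also gives the following more precise statement.

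\begin{theorem}\label{core}
If $(X,\sF)$ has an obstruction with $N$ colors, then there is a finite nonempty set $Y\subset X$ such that every $x\in Y$ is a common point of a comatching of size $N$ whose points $x_1,\ldots,x_N$ lie in $Y$.
\end{theorem}

The idea of shrinking a set for as long as it meets every colorful intersection goes back to Lov\'asz's argument \cite{Ba82}. De Loera, La Haye, Oliveros and Rold\'an-Pensado \cite[Theorem 5.3]{DLOR} give a general version for convex sets, in which the shrinking set is a half-space. The step of replacing one member of a transversal is common to those proofs and to \cite{PYZ}. Our contribution is the observation that, for comatchings, an arbitrary minimal piercing set can play the role of the half-space. All that is needed of it is the standard fact that each of its points is the only one to pierce some set.

\section{Warm up: Colorful Helly for convex sets}

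For motivation, we recall a standard form of Lov\'asz's argument. Nothing in Section 3 depends on it.

Consider an obstruction with $N$ colors made of compact convex sets in $\R^d$. Let $Y$ be the smallest closed ball about the origin that contains a common point of every transversal. The intersection $F_1\cap\cdots\cap F_N$ farthest from the origin touches $Y$ in a single point $x$. Replacing $F_i$ by a set of the same color that misses $x$, we see that the sets $F_j$ with $j\neq i$ share a point of $Y\setminus\{x\}$. So the $N+1$ convex sets $F_1,\ldots,F_N,Y\setminus\{x\}$ have no common point, although any $N$ of them do. Helly's theorem gives $N\leq d$.

The shape of $Y$ serves to isolate $x$ and to keep $Y\setminus\{x\}$ convex. To find a comatching we only need to isolate $x$, and minimality alone does that.

\section{Proof of Theorem \ref{main} and Theorem \ref{core}}

\subsection{Proof of Theorem \ref{core}}
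Let $\sF_1,\ldots,\sF_N$ be an obstruction, and let $Y\subset X$ be a smallest set containing a common point of each of its finitely many transversals. Fix any $x\in Y$. Since $x$ cannot be deleted from $Y$, some transversal satisfies
\begin{equation}\label{single}
Y\cap F_1\cap\cdots\cap F_N=\{x\}.
\end{equation}
For each $i$, replace $F_i$ alone by a member of $\sF_i$ that misses $x$, and let $x_i\in Y$ be a common point of the resulting transversal. Then $x_i\neq x$ and $x_i\in F_j$ for all $j\neq i$, so $x_i\notin F_i$ by \eqref{single}. Thus $F_1,\ldots,F_N$ and $x_1,\ldots,x_N$ form a comatching with common point $x$. \qed

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{core}, an obstruction has at most $\tau'$ colors. Hence $\eta\leq1+\tau'\leq1+\tau$.

If $\tau'=\tau-1<\infty$, this gives $\eta\leq\tau$. In this case the sets of a comatching of size $\tau$ have no common point, while any fewer than $\tau$ of them do. So $N$ copies of this family form an obstruction whenever $1\leq N<\tau$, and $\eta=\tau$. \qed

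\subsection{An example showing sharpness}
The coloring of the facets of a cube, used in \cite{PYZ} to discuss boxes, illustrates the proof. Let $M\geq2$ and $X=\{0,1\}^M$. Let $\sF_i$ consist of the two facets on which the $i$th coordinate is constant, and let $\sF=\sF_1\cup\cdots\cup\sF_M$. Then $\sF_1,\ldots,\sF_N$ is an obstruction for each $N\leq M$, so $\eta\geq M+1$. A comatching of size at least three has pairwise intersecting sets, so it cannot contain two opposite facets. Hence $\tau\leq M$, and both inequalities in Theorem \ref{main} are equalities. For $N=M$, the set $Y$ is the whole cube and $x_1,\ldots,x_M$ are the neighbors of the vertex $x$.

\subsection{An application}
The freedom to choose $x$ in Theorem \ref{core} can improve on Theorem \ref{main}. Let $\sF$ be the family of intervals in $\R$. The intervals $[0,1]$ and $[-1,0]$ show that $\tau'\geq2$, so Theorem \ref{main} gives nothing better than $\eta\leq3$. Suppose there were an obstruction with two colors, and take $x$ to be the leftmost point of $Y$. By symmetry we may assume $x<x_1<x_2$. The interval $F_1$ would then contain $x$ and $x_2$ but not $x_1$, which is impossible. This recovers the classical sharp bound $\eta\leq2$.

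\begin{thebibliography}{9}

\bibitem{AJS}
N. Alon, Z. Jin and B. Sudakov, \emph{The Helly number of Hamming balls and related problems}, arXiv:2405.10275 (2024).

\bibitem{ALS}
N. Amenta, J. A. De Loera and P. Sober\'on, \emph{Helly's theorem: new variations and applications}, arXiv:1508.07606 (2015).

\bibitem{Ba82}
I. B\'ar\'any, \emph{A generalization of Carath\'eodory's theorem}, Discrete Math. \textbf{40} (1982), 141--152.

\bibitem{BK}
I. B\'ar\'any and G. Kalai, \emph{Helly-type problems}, Bull. Amer. Math. Soc. \textbf{59} (2022), 471--502.

\bibitem{CHJL}
M. Cho, A. F. Holmsen, A. Jung and H. Liu, \emph{Strong invariants and Tverberg numbers in convexity spaces}, arXiv:2607.29403 (2026).

\bibitem{DLOR}
J. A. De Loera, R. N. La Haye, D. Oliveros and E. Rold\'an-Pensado, \emph{Helly numbers of algebraic subsets of $\R^d$}, arXiv:1508.02380 (2015).

\bibitem{DF}
M. Deza and P. Frankl, \emph{A Helly type theorem for hypersurfaces}, J. Combin. Theory Ser. A \textbf{45} (1987), 27--30.

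\bibitem{PYZ}
C. Pohoata, K. Yang and S. Zhang, \emph{Colorful Helly via induced matchings}, arXiv:2501.17149 (2025).

\end{thebibliography}

\end{document}
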